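# Vector-valued expectation propagation on arbitrary log-concave factor graphs via a matrix entropy inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

Expectation propagation is often run with multivariate factors, as in partitioned-data inference, multinomial classification and message passing on graphs with cycles. Its output is defined by moment-matching equations. Even when all factors are log-concave, it has remained open whether these equations have exactly one solution and whether a solution minimizes the associated free energy. This article answers both questions affirmatively under Gaussian priors, for every factor graph and messages of any dimension. No smoothness, weak coupling or large-sample assumption is needed. The proof rests on a new lower bound for relative entropy with respect to a strongly log-concave law, which keeps the full curvature matrix even when it does not commute with the covariance. The same bound shows that a relaxation of the free energy with the same minimizer is geodesically convex. This gives a double-loop scheme that converges to the solution at a geometric rate.

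## 1. Introduction

Many posterior distributions are the product of a Gaussian prior and log-concave factors. Expectation propagation (Minka, 2001) replaces each factor by Gaussian messages, chosen so that restoring any one factor leaves the approximate marginal means and covariances unchanged. In binary regression each factor depends on a single linear predictor, but many uses of the method lack this structure. A factor may collect a whole batch of observations (Vehtari et al., 2020) or the utilities of several classes (Riihimäki et al., 2013). It may also link consecutive states of a dynamic model (Heskes & Zoeter, 2002) or several players in a rating network (Herbrich et al., 2007).

The approximation is defined only implicitly, so it could fail to exist, or could depend on the initialization and the order of the updates. Good behaviour under log-concavity has long been conjectured (Rasmussen & Williams, 2006, §3.6), but the available results are partial. Fixed points are stationary points of a Bethe-type free energy, which is a difference of convex functions of the moments. Double-loop algorithms reach such points (Heskes & Zoeter, 2002; Opper & Winther, 2005; Seeger & Nickisch, 2011), with no guarantee of uniqueness or global optimality. Dehaene & Barthelmé (2018) study fixed points near the mode in a large-data limit. For vector messages on general graphs, Du et al. (2018) prove uniqueness of the limiting precision messages when all factors are linear Gaussian. Convexity is known for Gaussian variational inference (Challis & Barber, 2013), which has a different objective.

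This article proves existence, uniqueness and global optimality for arbitrary log-concave factors, graphs and dimensions. The main obstacle in several dimensions is that the cavity precisions commute neither with each other nor with the approximate covariance. Replacing them by their smallest eigenvalues destroys a cancellation that the proof needs. We avoid this loss through an entropy inequality involving the matrix logarithm.

The inequality is proved with moment measures (Berman & Berndtsson, 2013; Klartag, 2014; Cordero-Erausquin & Klartag, 2015). Fathi (2019) identified their Hessians as Stein kernels, and Chen & Klartag (2026) used them for the sharp thin-shell inequality. Here they are combined with the relative operator entropy of Fujii & Kamei (1989). Section 2 states the results, §3 applies them to probit models, and §4 discusses their limits. Proofs are in Appendix A.

## 2. Gaussian message passing under log-concavity

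### 2.1. Fixed points and free energy

Let $x=(x_1,\ldots,x_J)$, with blocks $x_j\in\mathbb R^{d_j}$, and consider

$$
\pi(x)\propto\prod_{j=1}^J\pi_j(x_j)\prod_a f_a(x_a).
\tag{1}
$$

There are finitely many factors. We write $j\in a$ when factor $a$ involves block $j$, and set $x_a=(x_j)_{j\in a}$. Block $j$ belongs to $n_j\ge1$ factors. Each $\pi_j$ is Gaussian with precision $Q_j\succ0$ and, after a translation, mean zero.

**Condition 1.** Every $f_a$ is finite, nonnegative and log-concave, and their product is positive on a set of positive Lebesgue measure.

Indicators of convex sets are allowed. Prior dependence between blocks can be included by splitting the prior precision into a positive definite block-diagonal part and a positive semidefinite remainder, which is treated as a factor. The case $J=1$ is expectation propagation with a full covariance matrix.

The message from $a$ to $j$ is $\exp(r_{aj}^{\mathrm T}x_j-x_j^{\mathrm T}R_{aj}x_j/2)$, with $R_{aj}$ symmetric. The cavity parameters are

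$$
K_{aj}=Q_j+\sum_{b\ni j,\ b\ne a}R_{bj},\qquad
h_{aj}=\sum_{b\ni j,\ b\ne a}r_{bj}.
$$

When all $K_{aj}\succ0$, define the tilted densities

$$
p_a(x_a)\propto f_a(x_a)\prod_{j\in a}\exp(h_{aj}^{\mathrm T}x_j-x_j^{\mathrm T}K_{aj}x_j/2).
\tag{2}
$$

If $\nu_{aj}$ and $C_{aj}$ are the mean and covariance of $x_j$ under $p_a$, the update is

$$
R_{aj}\leftarrow C_{aj}^{-1}-K_{aj},\qquad
r_{aj}\leftarrow C_{aj}^{-1}\nu_{aj}-h_{aj}.
\tag{3}
$$

A *fixed point* is a family of messages with positive definite cavity precisions that (3) leaves unchanged. Sequential, parallel and damped schedules have the same fixed points. The inequality of Brascamp & Lieb (1976) gives $C_{aj}\preceq K_{aj}^{-1}$, so (3) always returns $R_{aj}\succeq0$. The cavity precisions therefore stay positive definite along any run started from zero messages.

At a fixed point, all $p_a$ with $a\ni j$ give $x_j$ the same mean $\mu_j^*$ and covariance $\Sigma_j^*$, where

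$$
(\Sigma_j^*)^{-1}=Q_j+\sum_{a\ni j}R_{aj},\qquad
(\Sigma_j^*)^{-1}\mu_j^*=\sum_{a\ni j}r_{aj}.
$$

The Gaussians $q_j^*=N(\mu_j^*,\Sigma_j^*)$ are called its beliefs.

For any family $q$ of nondegenerate Gaussians $q_j=N(\mu_j,\Sigma_j)$, put

$$
I_a(p)=\int p\log(p/f_a),\qquad
e_a(q)=\inf\{I_a(p):E_p(x_j)=\mu_j,\ \operatorname{cov}_p(x_j)\preceq\Sigma_j\ \ (j\in a)\},
$$

where $p$ ranges over densities of $x_a$. With $H$ denoting entropy and $\mathrm{KL}$ relative entropy, define

$$
F(q)=\sum_a e_a(q)+\sum_j\{\mathrm{KL}(q_j\,\|\,\pi_j)+n_jH(q_j)\}.
\tag{4}
$$

The usual free energy, denoted $F^{=}$, requires $\operatorname{cov}_p(x_j)=\Sigma_j$ in the infimum. Thus $F\le F^{=}$.

### 2.2. A matrix entropy inequality

For positive definite $C$ and $V$, let

$$
\mathcal L(C,V)=C^{1/2}\log(C^{-1/2}VC^{-1/2})C^{1/2},\qquad
\mathcal D(C,V)=V-C-\mathcal L(C,V).
$$

Since $w-1-\log w\ge0$, the matrix $\mathcal D(C,V)$ is positive semidefinite, and it vanishes only at $V=C$.

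Consider first two Gaussians, $p^*=N(\nu,C)$ and $p=N(\mu,V)$. Then $2\,\mathrm{KL}(p\,\|\,p^*)$ equals $(\mu-\nu)^{\mathrm T}C^{-1}(\mu-\nu)+\operatorname{tr}\{C^{-1}\mathcal D(C,V)\}$. Outside the Gaussian family, curvature and inverse covariance are different matrices. The formula survives as an inequality when $C^{-1}$ is replaced by a curvature bound.

**Theorem 1.** *Let $K\succ0$, and let $p^*$ be a density on $\mathbb R^d$ such that $p^*(x)\exp(x^{\mathrm T}Kx/2)$ is log-concave. Denote its mean and covariance by $\nu$ and $C$. Every density $p$ with mean $\mu$ and covariance $V$ satisfies*

$$
\mathrm{KL}(p\,\|\,p^*)\ge
\tfrac12(\mu-\nu)^{\mathrm T}K(\mu-\nu)+\tfrac12\operatorname{tr}\{K\mathcal D(C,V)\}.
\tag{5}
$$

No commutation is assumed among $K$, $C$ and $V$. Applied to a tilted density, (5) gives a global lower bound for the corresponding term of (4).

**Lemma 1.** *Let $p^*\propto f_a\prod_{j\in a}\exp(h_j^{\mathrm T}x_j-x_j^{\mathrm T}K_jx_j/2)$, with all $K_j\succ0$, have block means $\nu_j$ and block covariances $C_j$. For every $q$,*

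$$
e_a(q)\ge I_a(p^*)+\sum_{j\in a}\Big[(h_j-K_j\nu_j)^{\mathrm T}(\mu_j-\nu_j)-\tfrac12\operatorname{tr}\{K_j\mathcal L(C_j,\Sigma_j)\}\Big].
\tag{6}
$$

### 2.3. Existence, uniqueness and global optimality

When (6) is summed over the factors at a fixed point, its logarithmic terms cancel the entropies in (4) exactly, whatever the graph. What remains is a positive expression weighted by the prior precisions.

**Theorem 2.** *Under Condition 1, update (3) has exactly one fixed point. Its beliefs $q^*$ satisfy $F(q^*)=F^{=}(q^*)<\infty$ and, for every $q$,*

$$
F(q)-F(q^*)\ge\frac12\sum_j\Big[(\mu_j-\mu_j^*)^{\mathrm T}Q_j(\mu_j-\mu_j^*)+\operatorname{tr}\{Q_j\mathcal D(\Sigma_j^*,\Sigma_j)\}\Big].
\tag{7}
$$

*In particular, $q^*$ is the unique global minimizer of both $F$ and $F^{=}$.*

The constant in (7) depends on neither the graph nor the dimensions. It cannot be improved, because equality holds when all factors are constant.

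Expectation propagation approximates the normalizing constant of (1) by $Z_{\rm EP}=\exp\{-F^{=}(q^*)\}$. Global optimality places this approximation above the Gaussian variational bound, an ordering seen empirically in binary classification (Nickisch & Rasmussen, 2008).

**Corollary 1.** *For every product $q=\prod_jq_j$ of nondegenerate Gaussians,*

$$
\log Z_{\rm EP}\ge\sum_aE_q(\log f_a)-\sum_j\mathrm{KL}(q_j\,\|\,\pi_j).
$$

### 2.4. Convexity and computation

Join two families $q_0$ and $q_1$ by the path $q_s$, $0\le s\le1$, given in each block by

$$
\mu_s=(1-s)\mu_0+s\mu_1,\qquad
\Sigma_s=\Sigma_0^{1/2}(\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2})^s\Sigma_0^{1/2}.
\tag{8}
$$

The covariance follows a geodesic of the affine-invariant metric on positive definite matrices.

**Theorem 3.** *Under Condition 1, every $e_a$ is convex along the paths (8), and so is $F$. Each $e_a$ is also convex in $(\mu,\Sigma)$ in the ordinary sense. It is finite exactly when $\mu_a=(\mu_j)_{j\in a}$ is interior to $\{f_a>0\}$, and in that case*

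$$
e_a(q)=\sup_{g,K}\Big\{-\log\int f_a(\mu_a+z)e^{g^{\mathrm T}z-z^{\mathrm T}Kz/2}\,dz-\tfrac12\sum_{j\in a}\operatorname{tr}(K_j\Sigma_j)\Big\},
\tag{9}
$$

*where $g$ is unrestricted and $K=\operatorname{diag}(K_j:j\in a)\succ0$.*

The objective in (9) is concave, and its gradient uses only the tilted moments required by (3). Theorem 3 gives a global rate for the double-loop construction of Heskes & Zoeter (2002), applied to $F$.

> **Algorithm 1.** Choose $q^{(0)}$ with $F(q^{(0)})<\infty$ and tolerances $\epsilon_t>0$ with $\sum_t\epsilon_t\le1$. For $t=0,1,\ldots$:
>
> [1] Form $G_t(q)=F(q)+\sum_j(n_j-1)\mathrm{KL}(q_j\,\|\,q_j^{(t)})$.
>
> [2] Find $q^{(t+1)}$ with $G_t(q^{(t+1)})\le\inf G_t+\epsilon_t$.

**Corollary 2.** *Step [2] is a convex problem in $(\mu,\Sigma)$. Let $\Delta_t=F(q^{(t)})-F(q^*)$, and let $\gamma\in(0,1]$ be the largest number such that $Q_j\succeq\gamma(\Sigma_j^*)^{-1}$ for all $j$. Put*

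$$
\ell=1+2(\Delta_0+1)/\gamma,\qquad \kappa=\gamma^{-1}e^{2\ell}\max_jn_j.
$$

*Then $\Delta_{t+1}\le\{1-1/(4\kappa)\}\Delta_t+\epsilon_t$. Consequently $q^{(t)}\to q^*$, at a geometric rate if the tolerances decrease geometrically.*

## 3. Applications to probit models

Consider a probit regression with coefficients $\beta\in\mathbb R^p$, a Gaussian prior and observations divided into batches. Batch $a$ contributes $f_a(\beta)=\prod_i\Phi\{(D_a\beta)_i\}$, where the rows of $D_a$ are its covariate vectors multiplied by $2y_i-1$. Under a cavity $N(\xi,\Omega)$, the tilted law is unified skew-normal, with normalizing constant

$$
Z_a(\xi)=\Phi_{m_a}(D_a\xi;\ D_a\Omega D_a^{\mathrm T}+I)
$$

(Durante, 2019, Theorem 1 and Corollary 3). Here $m_a$ is the batch size, and $\Phi_m(\cdot\,;S)$ is the distribution function of $N_m(0,S)$. Differentiation gives the tilted mean $\xi+\Omega\nabla\log Z_a$ and covariance $\Omega+\Omega(\nabla^2\log Z_a)\Omega$, so (3) is an explicit system in Gaussian distribution functions. By Theorem 2, it has exactly one solution with proper cavities, for every partition and every design. This includes separated data and designs with more coefficients than observations.

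In a multinomial probit model with known nonsingular error covariance, each likelihood term is the Gaussian measure of a polyhedron translated linearly by the latent utilities. It is log-concave by Prékopa's theorem, so the results hold for any number of classes. They also cover paired-comparison models with one block of skills per player and one probit factor per match, whatever cycles the matches form.

## 4. Concluding remarks and open directions

For a given partition into blocks and a given log-concave factorization, expectation propagation defines a single approximation. Runs that converge to a fixed point agree, regardless of initialization, schedule or damping.

The results do not assert that the classical iteration (3) converges, and parallel updates can be unstable (Dehaene & Barthelmé, 2018). The convergence guarantee concerns Algorithm 1. Its constant is conservative and counts only outer iterations, so a sharp bound on the number of tilted integrals remains to be found. The results also leave open the accuracy of $q^*$ as an approximation to the true marginals, and how that accuracy depends on the partition.

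## Appendix A

We first collect properties of the relative operator entropy $\mathcal L$ (Fujii & Kamei, 1989), with a proof for completeness.

**Lemma A1.** *For positive definite arguments, the following hold.*

1. *$\mathcal L(BCB^{\mathrm T},BVB^{\mathrm T})=B\mathcal L(C,V)B^{\mathrm T}$ for invertible $B$.*
2. *$\mathcal L$ is jointly concave, superadditive, and nondecreasing in its second argument.*
3. *Diagonal blocks satisfy $\mathcal L(C,V)_{jj}\preceq\mathcal L(C_{jj},V_{jj})$.*
4. *$\mathcal L(C,AC^{-1}A)=2\mathcal L(C,A)$, $\ \mathcal L(C,tV)=\mathcal L(C,V)+C\log t$, and $\operatorname{tr}\{C^{-1}\mathcal L(C,V)\}=\log\det V-\log\det C$.*
5. *Along (8), $(1-s)\mathcal L(\Sigma_s,\Sigma_0)+s\mathcal L(\Sigma_s,\Sigma_1)=0$.*

*Proof.* Let $M_u=\{(1-u)C^{-1}+uV^{-1}\}^{-1}$. Diagonalizing $C^{-1/2}VC^{-1/2}$ gives

$$
\mathcal L(C,V)=\int_0^1(M_u-C)\,\frac{du}{u},
$$

which proves part 1. Moreover,

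$$
z^{\mathrm T}M_uz=\min_{z_1+z_2=z}\Big\{\frac{z_1^{\mathrm T}Cz_1}{1-u}+\frac{z_2^{\mathrm T}Vz_2}{u}\Big\}.
$$

This minimum is concave and positively homogeneous in $(C,V)$, and nondecreasing in $V$, which gives part 2. For $z$ supported on one block, restricting $z_1,z_2$ to that block gives part 3. Part 4 follows from the definition. For part 5, use part 1 to take $\Sigma_0=I$ and $\Sigma_1=W$. The two values of $\mathcal L$ are then $-sW^s\log W$ and $(1-s)W^s\log W$. ∎

Two results on transport maps are needed. Let $\mathcal E$ be an open ellipsoid, and call a density *regular* if it vanishes outside $\mathcal E$ and agrees on $\mathcal E$ with a function that is smooth and positive near its closure.

**(T1)** If $p^*$ is regular and centred, with $-\nabla^2\log p^*\succeq I$ on $\mathcal E$, there is a smooth convex function $\varphi$ on $\mathbb R^d$ such that $e^{-\varphi}$ is a density, $\nabla\varphi$ transports $e^{-\varphi}$ to $p^*$, and $0\prec\nabla^2\varphi\preceq I$.

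Existence and smoothness are in Berman & Berndtsson (2013). For the Hessian bound, see Klartag (2014, Proposition 3.1 and Remark 3.5) and Fathi (2019, proof of Corollary 2.4). The constant can also be checked as follows. Klartag's proposition gives $\Lambda=\sup\|\nabla^2\varphi\|<\infty$. Caffarelli's (2000) contraction theorem, for a source potential with Hessian at most $\Lambda I$ and a target potential with Hessian at least $I$, then gives $\Lambda\le\Lambda^{1/2}$.

**(T2)** The Brenier map from a smooth positive density on $\mathbb R^d$ to a regular density is a smooth diffeomorphism onto $\mathcal E$ (Cordero-Erausquin & Figalli, 2019, Theorem 1).

### Proof of Theorem 1

By part 1 of Lemma A1, inequality (5) is invariant under invertible affine changes of variable. Suppose first that $p^*$ and $p$ are regular on a common ellipsoid, and normalize so that $K=I$ and $\nu=0$.

Take $\varphi$ from (T1), and let $\nabla\psi$ be the Brenier map from $e^{-\varphi}$ to $p$. For $Y\sim e^{-\varphi}$, set

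$$
X_0=\nabla\varphi(Y),\quad X_1=\nabla\psi(Y),\quad
\tau_0=\nabla^2\varphi(Y),\quad\tau_1=\nabla^2\psi(Y).
$$

By (T2), both Hessians are positive definite and

$$
e^{-\varphi(Y)}=p^*(X_0)\det\tau_0=p(X_1)\det\tau_1.
\tag{A1}
$$

*Step 1: a transport bound.* This step is the convexity argument along generalized geodesics of Ambrosio et al. (2008). It yields a two-map Talagrand inequality due to Kolesnikov; see Gozlan et al. (2026, Lemma 2.2).

For $0<s<1$, let $X_s=(1-s)X_0+sX_1$ and $\tau_s=(1-s)\tau_0+s\tau_1$. The map $Y\mapsto X_s$ is the gradient of a strictly convex function, hence injective, and has Jacobian matrix $\tau_s$. Therefore

$$
W_s=p^*(X_s)e^{\varphi(Y)}\det\tau_s
$$

has expectation at most one. Strong log-concavity and (A1) give

$$
\log W_s\ge-s\log\frac{p(X_1)}{p^*(X_1)}+\frac{s(1-s)}2|X_1-X_0|^2+b_s,
$$

where $b_s=\log\det\tau_s-(1-s)\log\det\tau_0-s\log\det\tau_1\ge0$. The first two terms on the right are bounded, and $\log W_s\le W_s-1$. As $s\downarrow0$,

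$$
b_s/s\to\operatorname{tr}(\tau_0^{-1}\tau_1)-d-\log\det(\tau_0^{-1}\tau_1)
=\operatorname{tr}\{\tau_0^{-1}\mathcal D(\tau_0,\tau_1)\}.
$$

Take expectations, divide by $s$ and apply Fatou's lemma. Since $\tau_0^{-1}\succeq I$ and $\mathcal D\succeq0$,

$$
\mathrm{KL}(p\,\|\,p^*)\ge\tfrac12E|X_1-X_0|^2+E\operatorname{tr}\mathcal D(\tau_0,\tau_1).
\tag{A2}
$$

*Step 2: reduction to moments.* The gradient of $e^{-\varphi}$ is $-e^{-\varphi}\nabla\varphi$, so integration by parts gives

$$
E\tau_0=E(X_0X_0^{\mathrm T})=C,\qquad
E\tau_1=E(X_1X_0^{\mathrm T})=:A.
$$

To justify it, insert smooth compactly supported cutoffs that increase to one and whose gradients tend uniformly to zero. Monotone convergence applies to the positive definite Hessians, and dominated convergence applies to the other terms because $X_0$ and $X_1$ are bounded.

Since $EX_0=0$, the matrix $A$ is the cross-covariance of $X_1$ and $X_0$. The identity $A=E\tau_1$ shows that it is symmetric and positive definite. This symmetry is the reason for using $e^{-\varphi}$ as the common source.

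By part 2 of Lemma A1, $\operatorname{tr}\mathcal D$ is jointly convex, so $E\operatorname{tr}\mathcal D(\tau_0,\tau_1)\ge\operatorname{tr}\mathcal D(C,A)$. Also $E|X_1-X_0|^2=|\mu|^2+\operatorname{tr}(V+C-2A)$. Hence (A2) yields

$$
\mathrm{KL}(p\,\|\,p^*)\ge\tfrac12|\mu|^2+\tfrac12\operatorname{tr}\{V-C-2\mathcal L(C,A)\}.
$$

The Schur complement in the covariance of $(X_0,X_1)$ gives $AC^{-1}A\preceq V$. By parts 4 and 2 of Lemma A1,

$$
2\mathcal L(C,A)=\mathcal L(C,AC^{-1}A)\preceq\mathcal L(C,V).
$$

This proves (5) for regular densities.

*Step 3: approximation.* In general, assume $\mathrm{KL}(p\,\|\,p^*)<\infty$, and convolve both densities with $N(0,\eta I)$. The resulting $p_\eta$ and $p_\eta^*$ are smooth and positive, and relative entropy does not increase. The density $p_\eta^*$ satisfies the hypothesis with $K_\eta=(K^{-1}+\eta I)^{-1}$ (Brascamp & Lieb, 1976, Theorem 4.3).

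Condition both on the ball $B_r$ of radius $r$ about the origin. The conditional densities are regular, and by the chain rule their relative entropy is at most $\mathrm{KL}(p\,\|\,p^*)/p_\eta(B_r)$. Apply the regular case with $K_\eta$, let $r\to\infty$, and then let $\eta\to0$. The means and covariances converge, and the right side of (5) is continuous in all its arguments. ∎

### Proof of Lemma 1

Stack the block parameters into $h$, $\mu$, $\nu$ and the block-diagonal matrix $K$. Let $p$ be admissible in $e_a(q)$, and let $V$ and $C$ be the full covariances of $p$ and $p^*$. The form of $p^*$ gives

$$
I_a(p)-I_a(p^*)=\mathrm{KL}(p\,\|\,p^*)+h^{\mathrm T}(\mu-\nu)
-\tfrac12(\mu^{\mathrm T}K\mu-\nu^{\mathrm T}K\nu)-\tfrac12\operatorname{tr}\{K(V-C)\}.
\tag{A3}
$$

By Theorem 1, this is at least $(h-K\nu)^{\mathrm T}(\mu-\nu)-\operatorname{tr}\{K\mathcal L(C,V)\}/2$. Only diagonal blocks enter the trace. Parts 3 and 2 of Lemma A1 give

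$$
\mathcal L(C,V)_{jj}\preceq\mathcal L(C_j,V_{jj})\preceq\mathcal L(C_j,\Sigma_j).
$$

Taking the infimum over $p$ proves (6). ∎

### Proof of Theorem 2

*Step 1: every fixed point satisfies (7).* Let $p_a^*$ be its tilted densities. Each is admissible at $q^*$, with equality in the covariance constraints. Lemma 1 with $q=q^*$ therefore gives $e_a(q^*)=I_a(p_a^*)$, which is finite, and $F(q^*)=F^{=}(q^*)$.

The definition of the cavities gives

$$
\sum_{a\ni j}K_{aj}=Q_j+(n_j-1)(\Sigma_j^*)^{-1},\qquad
\sum_{a\ni j}h_{aj}=(n_j-1)(\Sigma_j^*)^{-1}\mu_j^*.
\tag{A4}
$$

Write $\delta_j=\mu_j-\mu_j^*$. Summing (6), and using (A4) and the trace identity in Lemma A1, we obtain

$$
\sum_a\{e_a(q)-e_a(q^*)\}\ge-\sum_j\Big[\delta_j^{\mathrm T}Q_j\mu_j^*+\tfrac12\operatorname{tr}\{Q_j\mathcal L(\Sigma_j^*,\Sigma_j)\}+(n_j-1)\{H(q_j)-H(q_j^*)\}\Big].
$$

The second sum in (4) changes by

$$
\sum_j\Big[\delta_j^{\mathrm T}Q_j\mu_j^*+\tfrac12\delta_j^{\mathrm T}Q_j\delta_j+\tfrac12\operatorname{tr}\{Q_j(\Sigma_j-\Sigma_j^*)\}+(n_j-1)\{H(q_j)-H(q_j^*)\}\Big].
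$$

Adding the two expressions proves (7).

*Step 2: uniqueness.* The right side of (7) is positive unless $q=q^*$, so any two fixed points have the same beliefs. Let $p_a$ and $p_a'$ be their tilted densities. On $\{f_a>0\}$, the function $\log(p_a/p_a')$ is a sum of quadratic polynomials in the separate blocks. Its expectations under $p_a$ and $p_a'$ thus agree, and

$$
\mathrm{KL}(p_a\,\|\,p_a')+\mathrm{KL}(p_a'\,\|\,p_a)=0.
$$

The set $\{f_a>0\}$ has nonempty interior, so the cavity parameters coincide. By (3), so do the messages.

*Step 3: bounds along a homotopy.* By Condition 1, there are $x^\circ$ and $\rho>0$ such that each $f_a$ is bounded away from zero on the ball of radius $2\rho$ about $x_a^\circ$. For $s\in[0,1]$, put

$$
f_{a,s}(x_a)=f_a\{x_a^\circ+s(x_a-x_a^\circ)\}.
$$

These factors satisfy Condition 1, with the same lower bound on those balls. An affine majorant of $\log f_a$ gives $f_{a,s}(x_a)\le\exp\{c(1+|x_a|)\}$. In this step, $c$ denotes constants that depend on neither $s$ nor the messages.

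Let $T_s$ be the parallel update (3) for these factors. It maps the closed convex cone $\mathcal C$ of messages with all $R_{aj}\succeq0$ into itself. It is jointly continuous in $s$ and the messages. This follows by dominated convergence, because $K_{aj}\succeq Q_j$ and $f_a$ is continuous almost everywhere and at $x_a^\circ$. The factors are constant at $s=0$, so $T_0\equiv0$.

Consider any fixed point of any $T_s$, and evaluate $I_a$ and $F$ with the factors $f_{a,s}$. For $|u|\le\rho$, let $p_a^u$ be uniform on the ball of radius $\rho$ about $x_a^\circ+u$. Then $I_a(p_a^u)\le c$. The densities $p_a^0$ are admissible for the beliefs $N(x_j^\circ,\rho^2I)$, so Step 1 gives $F(q^*)\le c$.

Subadditivity of entropy and the Gaussian maximum entropy property give

$$
I_a(p_a^*)\ge-\sum_{j\in a}H(q_j^*)-c(1+M^{1/2}),\qquad
M=\sum_j(|\mu_j^*|^2+\operatorname{tr}\Sigma_j^*).
\tag{A5}
$$

It follows that $\sum_j\mathrm{KL}(q_j^*\,\|\,\pi_j)\le c(1+M^{1/2})$. Since

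$$
2\,\mathrm{KL}(q_j^*\,\|\,\pi_j)=\mu_j^{*\mathrm T}Q_j\mu_j^*+\operatorname{tr}(Q_j\Sigma_j^*)-\log\det(Q_j\Sigma_j^*)-d_j,
$$

the quantities $\mu_j^*$, $\Sigma_j^*$ and $(\Sigma_j^*)^{-1}$ are uniformly bounded. So are $R_{aj}$ and $K_{aj}$, which are positive semidefinite with sum $(\Sigma_j^*)^{-1}$.

Now apply the identity (A3) to $p=p_a^u$ and drop the relative entropy. Using (A5) and maximizing over $u$ gives

$$
h_a^{\mathrm T}(x_a^\circ-\mu_a^*)+\rho|h_a|\le c,\qquad h_a=(h_{aj})_{j\in a}.
$$

By (A4), the sum over $a$ of the first terms is bounded. Hence every $h_a$ is bounded, and so is every $r_{aj}=(\Sigma_j^*)^{-1}\mu_j^*-h_{aj}$. All fixed points of all $T_s$ therefore have norm less than some common $b>0$.

*Step 4: existence.* We use the Leray–Schauder argument. Choose a continuous $\sigma:[0,2b]\to[0,1]$ that equals one on $[0,b]$ and zero at $2b$. Let $P$ be radial retraction onto the ball of radius $2b$. By Brouwer's theorem, the map $\lambda\mapsto P\{T_{\sigma(|\lambda|)}(\lambda)\}$ has a fixed point in $\mathcal C\cap\{|\lambda|\le2b\}$.

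Points of norm $2b$ are sent to zero, so this fixed point has smaller norm and the retraction is inactive there. Thus $\lambda=T_{\sigma(|\lambda|)}(\lambda)$. Step 3 gives $|\lambda|<b$, whence $\lambda=T_1(\lambda)$. ∎

### Proof of Corollary 1

The density $\prod_{j\in a}q_j$ is admissible in $e_a(q)$, so $e_a(q)\le-\sum_{j\in a}H(q_j)-E_q(\log f_a)$. Substitute this in (4) and use $F(q^*)\le F(q)$. ∎

### Proof of Theorem 3

Fix a factor, let $d$ be the dimension of $x_a$, and stack its block parameters as before. The matrices $\Sigma$ and $K$ below are block diagonal.

A density with finite $I_a$ is concentrated on the convex set $\{f_a>0\}$, and its mean is interior to that set. Conversely, if $\mu$ is interior, the uniform density on a small ball about $\mu$ is admissible and has finite $I_a$. This proves the finiteness claim.

*Step 1: duality.* Fix an interior $\mu$, and let $\Psi(g,K)$ be the objective in (9). Nonnegativity of relative entropy gives $\Psi\le e_a(q)$.

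Choose $\rho>0$ such that $4\rho^2I\preceq\Sigma/2$ and $f_a$ is bounded away from zero within distance $2\rho$ of $\mu$. Restrict the integral in (9) to a ball of radius $\rho$ centred at $u$, where $|u|\le\rho$. Applying Jensen's inequality and optimizing over $u$ gives

$$
\Psi(g,K)\le c-\rho|g|-\tfrac14\operatorname{tr}(K\Sigma).
$$

For $0<\varepsilon\le1$, the function $\Psi(g,K)+(\varepsilon/2)\log\det K$ therefore attains its maximum at some $(g,K)$ with $K\succ0$. Comparison with $(0,I)$ shows that $\operatorname{tr}(K\Sigma)$ is bounded uniformly in $\varepsilon$.

The first-order conditions say that the corresponding tilted density $p^*$ has mean $\mu$ and block covariances $C_j=\Sigma_j-\varepsilon K_j^{-1}$. It is thus admissible, and

$$
e_a(q)\le I_a(p^*)=\Psi(g,K)+\varepsilon d/2.
$$

Letting $\varepsilon\to0$ proves (9).

*Step 2: convexity.* Suppose $e_a(q_0)$ and $e_a(q_1)$ are finite, and apply Step 1 at $q=q_s$. Put $D=\varepsilon K^{-1}$, so that $0\prec D\prec\Sigma_s$. For $i=0,1$, Lemma 1 with $h=g+K\mu_s$ gives

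$$
e_a(q_i)\ge e_a(q_s)+g^{\mathrm T}(\mu_i-\mu_s)-\tfrac12\operatorname{tr}\{K\mathcal L(\Sigma_s-D,\Sigma_i)\}.
\tag{A6}
$$

Choose $b$ with $\Sigma_s\preceq b\Sigma_i$ for both $i$. By superadditivity, monotonicity and scaling in Lemma A1,

$$
\mathcal L(\Sigma_s-D,\Sigma_i)+\mathcal L(D,\varepsilon D)
\preceq\mathcal L(\Sigma_s,\Sigma_i+\varepsilon D)
\preceq\mathcal L(\Sigma_s,\Sigma_i)+b\varepsilon\Sigma_s.
$$

Here $\mathcal L(D,\varepsilon D)=D\log\varepsilon$. Average (A6) with weights $1-s$ and $s$, and use part 5 of Lemma A1:

$$
(1-s)e_a(q_0)+se_a(q_1)\ge e_a(q_s)-\tfrac12\{b\varepsilon\operatorname{tr}(K\Sigma_s)+d\varepsilon\log(1/\varepsilon)\}.
$$

The error vanishes as $\varepsilon\to0$, so $e_a$ is convex along (8). Ordinary convexity follows because $e_a$ is nonincreasing in $\Sigma$ and $\Sigma_s\preceq(1-s)\Sigma_0+s\Sigma_1$.

Finally, along (8) each block entropy is affine, $\mu_j^{\mathrm T}Q_j\mu_j$ is convex, and $\operatorname{tr}(Q_j\Sigma_j)$ is a positive combination of exponentials in $s$. Hence $F$ is convex along (8). ∎

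### Proof of Corollary 2

The entropies cancel in $G_t$, leaving

$$
G_t(q)=\sum_ae_a(q)-\sum_jE_{q_j}\{\log\pi_j+(n_j-1)\log q_j^{(t)}\}.
$$

This is convex in $(\mu,\Sigma)$ by Theorem 3. Since $F\le G_t$, with equality at $q^{(t)}$, we have $\Delta_{t+1}\le\Delta_t+\epsilon_t$. Thus $\Delta_t\le\Delta_0+1$ for all $t$.

Let $\delta_j=\mu_j^{(t)}-\mu_j^*$, and let $l_{jk}$ be the logarithms of the eigenvalues of $(\Sigma_j^*)^{-1}\Sigma_j^{(t)}$. By (7),

$$
2\Delta_t\ge\sum_j\delta_j^{\mathrm T}Q_j\delta_j+\gamma\sum_{j,k}(e^{l_{jk}}-1-l_{jk}).
\tag{A7}
$$

Because $e^l-1-l\ge|l|-1$, all $|l_{jk}|\le\ell$. In particular, $(\Sigma_j^{(t)})^{-1}\preceq e^\ell Q_j/\gamma$.

Let $q_s$ follow (8) from $q^{(t)}$ to $q^*$. For $|l|\le\ell$, we have $e^{-\ell}l^2/2\le e^l-1-l\le e^\ell l^2/2$. Together with (A7), this gives

$$
\sum_j\mathrm{KL}(q_{s,j}\,\|\,q_j^{(t)})
=\frac{s^2}2\sum_j\delta_j^{\mathrm T}(\Sigma_j^{(t)})^{-1}\delta_j+\frac12\sum_{j,k}(e^{-sl_{jk}}-1+sl_{jk})
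\le\frac{s^2e^{2\ell}}{\gamma}\Delta_t.
$$

By Theorem 3,

$$
\Delta_{t+1}\le G_t(q_s)-F(q^*)+\epsilon_t\le(1-s+\kappa s^2)\Delta_t+\epsilon_t.
$$

Taking $s=1/(2\kappa)$ proves the recursion. Inequality (A7) transfers the convergence of $\Delta_t$ to the means and covariances. ∎

## References

Ambrosio, L., Gigli, N. & Savaré, G. (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser.

Berman, R. J. & Berndtsson, B. (2013). Real Monge–Ampère equations and Kähler–Ricci solitons on toric log Fano varieties. *Ann. Fac. Sci. Toulouse Math.* **22**.

Brascamp, H. J. & Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22**.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Commun. Math. Phys.* **214**.

Challis, E. & Barber, D. (2013). Gaussian Kullback–Leibler approximate inference. *J. Mach. Learn. Res.* **14**.

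Chen, Y. & Klartag, B. (2026). Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307.

Cordero-Erausquin, D. & Figalli, A. (2019). Regularity of monotone transport maps between unbounded domains. *Discrete Contin. Dyn. Syst.* **39**.

Cordero-Erausquin, D. & Klartag, B. (2015). Moment measures. *J. Funct. Anal.* **268**.

Dehaene, G. & Barthelmé, S. (2018). Expectation propagation in the large data limit. *J. R. Statist. Soc.* B **80**.

Du, J., Ma, S., Wu, Y.-C., Kar, S. & Moura, J. M. F. (2018). Convergence analysis of distributed inference with vector-valued Gaussian belief propagation. *J. Mach. Learn. Res.* **18**.

Durante, D. (2019). Conjugate Bayes for probit regression via unified skew-normal distributions. *Biometrika* **106**.

Fathi, M. (2019). Stein kernels and moment maps. *Ann. Probab.* **47**.

Fujii, J. I. & Kamei, E. (1989). Relative operator entropy in noncommutative information theory. *Math. Japonica* **34**.

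Gozlan, N., Malamut, H. & Waldspurger, I. (2026). Functional inequalities along Wasserstein geodesics. arXiv:2609.39252.

Herbrich, R., Minka, T. & Graepel, T. (2007). TrueSkill: a Bayesian skill rating system. *Adv. Neural Info. Proces. Syst.* **19**.

Heskes, T. & Zoeter, O. (2002). Expectation propagation for approximate inference in dynamic Bayesian networks. *Proc. 18th Conf. Uncertainty in Artificial Intelligence*.

Klartag, B. (2014). Logarithmically-concave moment measures I. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **2116**. Springer.

Minka, T. P. (2001). Expectation propagation for approximate Bayesian inference. *Proc. 17th Conf. Uncertainty in Artificial Intelligence*.

Nickisch, H. & Rasmussen, C. E. (2008). Approximations for binary Gaussian process classification. *J. Mach. Learn. Res.* **9**.

Opper, M. & Winther, O. (2005). Expectation consistent approximate inference. *J. Mach. Learn. Res.* **6**.

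Rasmussen, C. E. & Williams, C. K. I. (2006). *Gaussian Processes for Machine Learning*. MIT Press.

Riihimäki, J., Jylänki, P. & Vehtari, A. (2013). Nested expectation propagation for Gaussian process classification with a multinomial probit likelihood. *J. Mach. Learn. Res.* **14**.

Seeger, M. W. & Nickisch, H. (2011). Fast convergent algorithms for expectation propagation approximate Bayesian inference. *Proc. 14th Int. Conf. Artificial Intelligence and Statistics*.

Vehtari, A. et al. (2020). Expectation propagation as a way of life: a framework for Bayesian inference on partitioned data. *J. Mach. Learn. Res.* **21**.
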